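\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Saff}{S_{\mathrm{aff}}}
\newcommand{\ZHC}{Z_{\mathrm{HC}}}
\newcommand{\ZFr}{Z_{\mathrm{Fr}}}
\newcommand{\DBS}{\mathsf{D}_{\mathrm{BS}}}
\newcommand{\DO}{\mathsf{D}_{\bO}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfL}{\mathsf{L}}
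\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\simto}{\xrightarrow{\sim}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The Hecke action via Whittaker reduction]{The Hecke action via Whittaker reduction over the Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bezrukavnikov and Riche that wall-crossing functors define an action of the affine Hecke category on the principal block of a simply connected semisimple group in characteristic $p>h$, in its strong form involving Harish-Chandra bimodules. The proof takes place over the Witt vectors. There, Whittaker reduction is fully faithful on free Harish-Chandra bimodules, and turns wall-crossing bimodules into ordinary Soergel bimodules for the affine Weyl group, with $-p$ in the role of the imaginary root.
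\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Wall-crossing functors and the Hecke category}

Let $G_\bk$ be a simply connected semisimple group over an algebraically closed field $\bk$, whose characteristic $p$ exceeds the Coxeter number $h$, and let $(\Waff,\Saff)$ be its affine Weyl group. Each $s\in\Saff$ gives a wall-crossing functor $\Theta_s$ on the principal block $\Rep_0(G_\bk)$, and also an object $B_s$ of the diagrammatic Hecke category $\DBS$ of Elias--Williamson~\cite{ew}. Riche and Williamson~\cite{rw} conjectured the following statement, and deduced from it the character formula for tilting modules in terms of $p$-Kazhdan--Lusztig polynomials.

\begin{thm}[\cite{br}]
\label{thm:intro}
The monoidal category $\DBS$ acts $\bk$-linearly on the right on $\Rep_0(G_\bk)$, in such a way that each $B_s$ acts by a functor isomorphic to $\Theta_s$.
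\end{thm}

General linear groups were treated in~\cite{rw,el}, and we know of two proofs in all types. Bezrukavnikov and Riche~\cite{br} use a splitting of an Azumaya algebra over a Kostant section, representations of the universal centralizer, and differential operators on flag varieties. Ciappara~\cite{ciappara} uses the geometric Satake equivalence and Smith--Treumann theory. The result of~\cite{br} is the stronger one: it says that the action comes from a monoidal functor from $\DBS$ to a category of completed Harish-Chandra bimodules. Here we prove this stronger statement (Theorem~\ref{thm:main}), under the same hypotheses and with none of these tools.

\subsection{Lifting to the Witt vectors}
\label{ss:intro-outline}

In characteristic $0$, Soergel~\cite{soergel} describes morphisms between wall-crossing bimodules by means of bimodules over the center of the enveloping algebra. The naive analogue fails in characteristic $p$. The translations in $\Waff$ act trivially on the Cartan subalgebra, so the Harish-Chandra center cannot distinguish an affine reflection from its linear part. In~\cite{br} the missing information is recorded by the universal centralizer.

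Our starting point is that this problem does not arise over the ring $\bO$ of Witt vectors of $\bk$, where translation by $p$ times a root is nontrivial. Let $G$ be the split form of $G_\bk$ over $\bO$, let $U$ be the ordinary enveloping algebra of its Lie algebra, and let $Z=U^G$. The proof has three steps.
\begin{enumerate}
\item Whittaker reduction is a fully faithful monoidal functor from the bimodules $V\otimes U$, where $V$ is a $G$-lattice, to $Z$-bimodules (Theorem~\ref{thm:kappa}). Indeed, an argument with principal symbols shows that the maps on $\Hom$ spaces are injective with torsion-free cokernel, and a count of ranks finishes the proof.
\item The completion of $Z$ at a regular central character modulo $p$ is a power series ring $R$ over $\bO$. For every $s\in\Saff$, finite or not, the wall-crossing bimodule lifts to $\bO$, and the Whittaker reduction of the lift is $R\otimes_{R^s}R$ (Proposition~\ref{prop:translation}).
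\item These are the Soergel bimodules for the usual realization of $\Waff$ by affine functions, with the imaginary root $\delta$ specialized to $-p$. So the Hecke category of that realization maps to Harish-Chandra bimodules over $\bO$. Reduction modulo $p$ kills both $p$ and $\delta$, and gives the theorem.
\end{enumerate}

Apart from textbook material we use three inputs: the description of the center of the enveloping algebra, the classical results of Kostant and Springer listed in~\S\ref{ss:kostant}, and the existence of the standard functor from diagrams to Soergel bimodules (Theorem~\ref{thm:ew}). From~\cite{br} we take only definitions.

\subsection{Relation with earlier work}

Whittaker reduction goes back to Kostant \cite{k2}. Over a field of characteristic $0$, its full faithfulness on free Harish-Chandra bimodules and the filtration of Lemma~\ref{lem:graphs} are due to Bezrukavnikov--Finkelberg~\cite{bf}; see also~\cite{backelin,vu1} for the relation with Soergel's functors. Dodd~\cite{dodd} used this reduction to obtain affine Soergel bimodules, the imaginary root being the quantization parameter. Extension from the regular locus, which we use in Lemma~\ref{lem:divisibility}, is a key step in both~\cite{bf} and~\cite{br}.

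The closest precedent for our overall strategy is the work of Vu~\cite{vu2} on complex quantum groups at a root of unity. Vu deforms the quantum parameter over $\mathbb{C}[[\hbar]]$, shows that a restriction functor in the style of Losev is fully faithful on translation bimodules, finds affine Soergel bimodules in its image, and then sets $\hbar=0$. What we add is that for algebraic groups the prime $p$ can serve as the deformation parameter, and that the required full faithfulness over $\bO$ has a short direct proof.

\subsection{Contents}

Section~\ref{sec:Hecke} relates the Hecke category to bimodules over completions of $Z$. Section~\ref{sec:Whittaker} treats Whittaker reduction. In Section~\ref{sec:completed} we complete this functor and evaluate it on translation bimodules, and in Section~\ref{sec:action} we deduce the main theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The affine Hecke category and the completed center}
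\label{sec:Hecke}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we map an integral form of the Hecke category to bimodules over a ring $R$, and we identify $R$ and its subrings $R^s$ with completions of $Z$.

\subsection{Notation and weights}
\label{ss:notation}

Let $\bK$ be the fraction field of $\bO$. Subscripts $\bk$ and $\bK$ denote base change, and unadorned tensor products are over $\bO$. For an $\bO$-algebra $C$, we write $\Bim(C)$ for the monoidal category of $C$-bimodules on which the two actions of $\bO$ agree.

Let $G$ be a split simply connected semisimple group scheme over $\bO$, with split maximal torus $T$ and opposite Borel subgroups $B,B^+\supset T$. Let $N$ be the unipotent radical of $B$, and let $\fg,\ft,\fb,\fb^+,\fn$ be the corresponding Lie algebras. We write $W$ for the Weyl group, $\bX$ for the weight lattice and $\fR$ for the root system; the positive roots are those of $B^+$. We regard $\bX$ as a subgroup of $\ft^*=\bX\otimes_\Z\bO$, and coroots as elements of $\ft$. A \emph{$G$-lattice} is a $G$-module which is free of finite rank over $\bO$. For $\gamma$ dominant, $\sfV(\gamma)$ is the Weyl module over $\bO$, and $\sfL(\gamma)$ is the simple quotient of $\sfV(\gamma)_\bk$.

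We assume throughout that $p>h$, where $h$ is the largest Coxeter number of a simple factor of $G$. Then $p$ is odd, very good, and prime to $|W|$. In particular,
\begin{equation}
\label{eqn:torsion}
\Z\fR\cap p\bX=p\Z\fR.
\end{equation}

The group $\Waff=W\ltimes p\Z\fR$ acts on $\bX$ by $(t_\gamma w)\bullet\mu=w(\mu+\rho)-\rho+\gamma$, where $\rho$ is half the sum of the positive roots. The same formula defines the dot action of $W$ on $\ft^*$. The fundamental alcove is defined by $0<\langle\mu+\rho,\alpha^\vee\rangle<p$ for all positive roots $\alpha$, and $\Saff$ is the set of reflections in its walls. It consists of the $s_\alpha$ with $\alpha$ simple and the $t_{p\beta}s_\beta$ with $\beta^\vee$ a maximal coroot.

We fix an arbitrary weight $\lambda$ in the fundamental alcove. For each $s\in\Saff$ we fix an arbitrary weight $\mu_s$ in its closure which lies on the wall of $s$ and on no other wall. Such weights exist, and their stabilizers in $\Waff$ are $\{1\}$ and $\{1,s\}$; see~\cite[\S\S II.6.2--6.3]{jantzen}. Let $\nu_s$ be the dominant weight in $W(\mu_s-\lambda)$. The next lemma is a form of~\cite[Lemma~II.7.7]{jantzen}.

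\begin{lem}
\label{lem:weights}
Let $\gamma\leq\nu_s$ be dominant, and let $\eta$ be a weight of $\sfV(\gamma)$ such that $\lambda+\eta\in W\bullet\mu_s+p\bX$. Then $\gamma=\nu_s$ and $\eta=\mu_s-\lambda$.
\end{lem}

\begin{proof}
We have $\lambda+\eta\in\mu_s+\Z\fR$, so $\lambda+\eta\in\Waff\bullet\mu_s$ by~\eqref{eqn:torsion}. Fix a $W$-invariant Euclidean norm. Any point of this orbit other than $\mu_s$ is strictly separated from $\lambda$ by a wall, and reflection in that wall brings it closer to $\lambda$. Hence $\mu_s$ is the unique point of the orbit closest to $\lambda$. We conclude because $|\eta|\leq|\gamma|\leq|\nu_s|=|\mu_s-\lambda|$, the second inequality being strict unless $\gamma=\nu_s$.
\end{proof}

\subsection{The Hecke category}
\label{ss:Hecke}

Let $\Waff$ act on $\ft\oplus\bO\delta$ as follows: $\delta$ is fixed, $W$ acts on $\ft$ as usual, and $t_{p\gamma}(y)=y-\langle\gamma,y\rangle\delta$ for $y\in\ft$ and $\gamma\in\Z\fR$. Set
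\[
(\alpha_s,\alpha_s^\vee)=
\begin{cases}
(\alpha^\vee,\ \alpha)&\text{if $s=s_\alpha$,}\\
(\delta-\beta^\vee,\ -\beta)&\text{if $s=t_{p\beta}s_\beta$,}
\end{cases}
\]
where $\alpha_s^\vee$ is viewed as a linear form vanishing on $\delta$. Then $s(y)=y-\langle\alpha_s^\vee,y\rangle\alpha_s$. These data form a realization of $(\Waff,\Saff)$ over $\bO$ in the sense of~\cite{ew}. It is faithful, it is balanced because $(\langle\alpha_s^\vee,\alpha_t\rangle)$ is a generalized Cartan matrix, and it satisfies Demazure surjectivity because $2\in\bO^\times$. We set $S=\Sym(\ft)=\scO(\ft^*)$ and $\tS=S[\delta]$.

Let $\DO$ be the diagrammatic category attached to this realization in~\cite{ew}. Its objects are the products of the $B_s$. Its morphisms are generated by the polynomials $f\in\tS$, the dots, the trivalent vertices and the $2m_{st}$-valent vertices, subject to the relations of~\cite[\S 5.2]{ew}.

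Setting $p=\delta=0$ gives a realization over $\bk$, and $\DBS$ is the associated diagrammatic category. This is the category of~\cite[\S 2.1, \S 6.4]{br}, where it is written in terms of the Frobenius twist of $G_\bk$, which has the same root datum. The polynomial $\delta$ is invariant, so it slides across all strands. Comparing presentations, we see that
\begin{equation}
\label{eqn:quotient}
\DBS=\DO/(p,\delta).
\end{equation}
We ignore gradings, that is, we allow morphisms of all degrees. This loses nothing, since the graded category maps monoidally to the ungraded one.

The only theorem about $\DO$ that we need is the following.

\begin{thm}[Elias--Williamson, Abe]
\label{thm:ew}
There is an $\bO$-linear monoidal functor $\DO\to\Bim(\tS)$ which sends $B_s$ to $\tS\otimes_{\tS^s}\tS$, and each polynomial $f$ to multiplication by $f$ on $\tS$.
\end{thm}

This functor is defined in~\cite[\S 5.3]{ew}; see also~\cite[\S 5]{ew2}. By~\cite[Theorem~1.3]{abe} it exists over an integral domain provided that, for each finite $m=m_{st}$, the two-colored quantum binomial coefficients $\genfrac{[}{]}{0pt}{}{m}{j}$ with $0<j<m$ vanish. This holds here, because $[m]=0$ while $[1],\dots,[m-1]$ are positive integers.

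\subsection{Specializing the imaginary root}

We identify $S$ with $\tS/(\delta+p)$. The resulting action of $\Waff$ on $S$ preserves the maximal ideal generated by $p$ and $\ft$. It therefore extends to the completion $R$ of $S$ at this ideal. We write $\fm$ for the maximal ideal of $R$.

\begin{prop}
\label{prop:Phi}
There is an $\bO$-linear monoidal functor $\Phi:\DO\to\Bim(R)$ which sends $B_s$ to $R\otimes_{R^s}R$ and $\delta$ to $-p$.
\end{prop}

\begin{proof}
Let $y_1,\dots,y_{r-1}$ be a basis of the kernel of $\alpha_s^\vee$ on $\ft$. Then
\[
\tS=\bO[\delta,y_1,\dots,y_{r-1},\alpha_s],\qquad R=\bO[[y_1,\dots,y_{r-1},\alpha_s]],
\]
and $s$ negates $\alpha_s$ and fixes the other variables. So $(1,\alpha_s)$ is a basis both of $\tS$ over $\tS^s$ and of $R$ over $R^s$, and $\fm^2\subset(\fm\cap R^s)R$. For $X=\tS\otimes_{\tS^{s_1}}\cdots\otimes_{\tS^{s_n}}\tS$, induction on $n$ gives
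\[
X\otimes_{\tS}R\simto X_R:=R\otimes_{R^{s_1}}\cdots\otimes_{R^{s_n}}R
\qquad\text{and}\qquad
\fm^{2^n}X_R\subset X_R\fm.
\]
A morphism $f:X\to X'$ of such bimodules induces a map $f_R:X_R\to X'_R$ which is right $R$-linear and left $\tS$-linear. By the inclusion above, the left actions of $R$ are continuous for the right $\fm$-adic topologies. Since $\tS$ has dense image in $R$, the map $f_R$ is left $R$-linear. Finally $(f\otimes g)_R=f_R\otimes g_R$, because both sides are right $R$-linear and extend $f\otimes g$. Thus $X\mapsto X_R$ is a monoidal functor, and we compose it with that of Theorem~\ref{thm:ew}.
\end{proof}

\subsection{The center and its completions}
\label{ss:center}

Let $U=\cU\fg$ be the enveloping algebra of the Lie algebra $\fg$ over $\bO$, without divided powers. Set $Z=U^G$ and $\ZHC=(U_\bk)^{G_\bk}$. We normalize the Harish-Chandra homomorphism $Z\to S$ so that $z$ acts by $z(\xi)$ on the Verma module of highest weight $\xi$. Its analogues over $\bK$ and over $\bk$ are isomorphisms onto the $(W,\bullet)$-invariants; see~\cite[Theorem~1]{mr} for $\bk$.

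In particular $Z\to S^{(W,\bullet)}$ is bijective after inverting $p$. It is also injective modulo $p$, because $Z/pZ\subset\ZHC$. So it is bijective, and since $|W|\in\bO^\times$ we obtain
\[
Z=S^{(W,\bullet)},\qquad Z/pZ=\ZHC.
\]

For $\mu\in\bX$ let $\fm_\mu=\{z\in Z\mid z(\mu)\in p\bO\}$, and let $\hat{Z}_\mu$ be the completion of $Z$ at this maximal ideal. We have $\fm_\mu=\fm_{\mu'}$ if and only if $\mu'\in W\bullet\mu+p\bX$. The translation $\tau_\mu:S\to S$ given by $\tau_\mu(f)(\xi)=f(\mu+\xi)$ induces a map $\tau_\mu:\hat{Z}_\mu\to R$.

\begin{lem}
\label{lem:center}
We have isomorphisms $\tau_\lambda:\hat{Z}_\lambda\simto R$ and $\tau_{\mu_s}:\hat{Z}_{\mu_s}\simto R^s$.
\end{lem}

\begin{proof}
Let $\bar\mu$ be the image of $\mu$ in $\ft^*_\bk$. Since $S$ is finite over $Z$, the ring $S\otimes_Z\hat{Z}_\mu$ is the product of the completions of $S$ at the points of $W\bullet\bar\mu$. Taking $W$-invariants, we see that $\tau_\mu$ identifies $\hat{Z}_\mu$ with the subring of $R$ fixed by the substitutions $\xi\mapsto w\bullet(\mu+\xi)-\mu$, where $w$ runs over the stabilizer of $\bar\mu$ in $W$.

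By~\eqref{eqn:torsion}, this stabilizer is the image in $W$ of the stabilizer of $\mu$ in $\Waff$. This settles the case $\mu=\lambda$. For $\mu=\mu_s$ there is one nontrivial substitution. It is $\xi\mapsto s_\alpha(\xi)$ if $s=s_\alpha$, and $\xi\mapsto s_\beta(\xi)-p\beta$ if $s=t_{p\beta}s_\beta$. As $\delta=-p$ in $R$, in both cases it equals $\xi\mapsto\xi-\alpha_s(\xi)\alpha_s^\vee$, which is the action of $s$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Whittaker reduction for Harish-Chandra bimodules}
\label{sec:Whittaker}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we describe morphisms between free Harish-Chandra bimodules over $\bO$ in terms of $Z$-bimodules. We will use freely that a vector in a $p$-torsion-free module for $G$ or $N$ is invariant if and only if the Lie algebra kills it, as one checks over $\bK$.

\subsection{Free bimodules and the functor \texorpdfstring{$\kappa$}{kappa}}
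\label{ss:kappa}

For a $G$-lattice $V$, we make $V\otimes U$ a $U$-bimodule using the diagonal left action and right multiplication on $U$. The diagonal action of $G$ differentiates to the adjoint action $m\mapsto xm-mx$. For every bimodule $M'$, equipped with the adjoint action, we have
\begin{equation}
\label{eqn:universal}
\Hom_{\Bim(U)}(V\otimes U,M')=\Hom_\fg(V,M').
\end{equation}
The bimodule $U\otimes V$, with left multiplication on $U$ and right action $(u\otimes v)x=ux\otimes v-u\otimes xv$ for $x\in\fg$, has the same universal property. So $V\otimes U\cong U\otimes V$.

Let $\sfF\subset\Bim(U)$ be the full subcategory formed by these bimodules. All its morphisms are $G$-equivariant. For a left $U$-module $Y$ we have $(V\otimes U)\otimes_UY=V\otimes Y$. Hence $\sfF$ is a monoidal subcategory, the functor $V\mapsto V\otimes U$ is monoidal, and $V^*\otimes U$ is a left and right dual of $V\otimes U$.

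Let $\psi:\fn\to\bO$ be a linear form which maps $\fg_{-\alpha}$ onto $\bO$ for each simple root $\alpha$ and kills the other root spaces. Set $\fn_\psi=\{x-\psi(x):x\in\fn\}\subset U$, and consider the right $U$-module
\[
Q=U/\fn_\psi U.
\]
For $M\in\sfF$, the group $N$ acts on $Q\otimes_UM=M/\fn_\psi M$, with differential $x\cdot q=\psi(x)q-qx$. If $M=U\otimes V$, this module is $Q\otimes V$, so it is free over $\bO$. The \emph{Whittaker reduction} of $M$ is
\[
\kappa(M)=\Hom_{U^\op}(Q,Q\otimes_UM)=(Q\otimes_UM)^N.
\]
The two actions of $Z$ on $M$ make it a $Z$-bimodule.

\begin{thm}
\label{thm:kappa}
The functor $\kappa:\sfF\to\Bim(Z)$ is monoidal and fully faithful.
\end{thm}

We prove this in~\S\ref{ss:proof-kappa}, after studying the module $Q$.

\subsection{The Kostant section}
\label{ss:kostant}

Let $\Upsilon=\{\xi\in\fg^*:\xi|_\fn=\psi\}$. Since $p>h$, the Killing form identifies $\fg^*$ with $\fg$, and $\Upsilon$ with $e+\fb$, where $e$ is a sum of generators of the simple root spaces. By a result of Springer, $[e,-]:\fn\to\fb$ is injective modulo $p$; see~\cite[Lemma~3.1.2]{riche}. So $[e,\fn]$ has a complement $\mathfrak{s}$ in $\fb$ which is graded by height. Set $\Sigma=e+\mathfrak{s}$.

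We grade $\scO(\fg^*)=\Sym(\fg)$ by placing $\ft$ in degree $1$ and $\fg_\alpha$ in degree $1+\hgt(\alpha)$. This induces gradings on $\scO(\Upsilon)\cong\Sym(\fb^+)$ and $\scO(\Sigma)$, with generators in positive degrees. We grade $\scO(N)$ so that the coordinate on the root subgroup of $-\alpha$ has degree $\hgt(\alpha)$. We will use the following classical facts.
\begin{enumerate}
\item[(K1)] The action map $N\times\Sigma\to\Upsilon$ is an isomorphism, compatible with the gradings.
\item[(K2)] Over $\bk$ and over $\bK$, the action map $a:G\times\Sigma\to\fg^*$ is smooth, with image the regular locus. Over $\bK$, the complement of this locus has codimension at least $2$.
\item[(K3)] Restriction is an isomorphism $\scO(\fg^*_\bK)^{G_\bK}\simto\scO(\Sigma_\bK)$.
\item[(K4)] For a $G$-lattice $V$, the $Z_\bK$-module $(V\otimes U_\bK)^{G_\bK}$ is free, and its rank is that of the zero weight space $V_0$.
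\end{enumerate}
Over $\bK$ these are due to Kostant~\cite{k1,k2}. For (K1) and (K2) over $\bk$, see~\cite[Proposition~3.2.1, Lemma~3.3.1]{riche}. Then (K1) holds over $\bO$ by Nakayama's lemma, since the graded pieces of both coordinate rings are free of finite rank.

Giving the same degrees to PBW monomials defines the \emph{Kazhdan filtration} on $U$. Order these monomials with $\fn$ on the left. Since $\psi$ vanishes on root vectors of nonzero degree, the quotient filtration on $Q$ is the Kazhdan filtration of $\cU\fb^+\cong Q$. Thus it starts in degree $0$, and $\gr Q=\scO(\Upsilon)$ as a module over $\scO(\fg^*)$. If $u\in U$ has $T$-weight $\gamma$, PBW degree $d$ and principal symbol $\sigma(u)\in\Sym^d(\fg)$, then
\begin{equation}
\label{eqn:symbol}
\text{the class of $u$ in $\gr_{d+\hgt(\gamma)}Q$ is $\sigma(u)|_\Upsilon$.}
\end{equation}
All of this also holds over $\bk$ and over $\bK$.

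\subsection{A divisibility property}

\begin{lem}
\label{lem:divisibility}
Assume either that $\bF=\bK$ and $z\in Z_\bK$, or that $\bF=\bk$ and $z=0$. Let $L\subset U_\bF$ be a $G_\bF$-submodule whose image in $Q_\bF$ lies in $Q_\bF z$. Then $L\subset U_\bF z$. Moreover, if $z\neq0$ then $z$ acts injectively on $Q_\bF$.
\end{lem}

\begin{proof}
We omit the subscripts $\bF$. The symbol $\zeta=\sigma(z)$ is $G$-invariant (we set $\zeta=0$ if $z=0$). If $z\neq0$, then $\zeta|_\Upsilon\neq0$ because $a$ is dominant. Since $\scO(\Upsilon)$ is a domain, this proves the last claim. It also shows that $\gr(Qz)=\zeta\scO(\Upsilon)$, an equality which is trivial for $z=0$.

Replacing $L$ by $L+Uz$, we may assume that $L\supset Uz$. Let $\sigma(L)\subset\scO(\fg^*)$ be the associated graded of $L$ for the PBW filtration. This is a $G$-submodule, spanned by symbols of weight vectors in $L$. By~\eqref{eqn:symbol}, the restriction to $\Upsilon$ of any $f\in\sigma(L)$ is divisible by $\zeta|_\Upsilon$. Hence the function $a^*f$, which lies in $\scO(G)\otimes\sigma(L)|_\Sigma$, is divisible by $1\otimes\zeta|_\Sigma=a^*\zeta$.

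If $z=0$, this gives $f=0$ because $a$ is dominant. If $z\neq0$, then $f/\zeta$ is regular on the image of $a$ by faithful flatness, and so on all of $\fg^*$ by (K2). In both cases $\sigma(L)=\zeta\scO(\fg^*)=\sigma(Uz)$, and therefore $L=Uz$.
\end{proof}

\begin{cor}
\label{cor:saturated}
For $M\in\sfF$, the map $\iota:M^G\to Q\otimes_UM$ given by $m\mapsto1\otimes m$ is injective, and its cokernel is torsion-free as a left $Z$-module.
\end{cor}

\begin{proof}
Write $M=U\otimes V$ and choose a basis $(v_i)$ of $V$. If $m=\sum u_i\otimes v_i$ is an invariant vector of $M_\bK$ or $M_\bk$, then the $u_i$ span a submodule to which we can apply Lemma~\ref{lem:divisibility}. Taking $z=0$, we see that $\iota$ is injective on the invariants of $M_\bK$ and on those of $M_\bk$.

Now suppose that $\iota(m)=zq$, with $m\in M^G$, $q\in Q\otimes V$ and $0\neq z\in Z$. By the lemma, $m=zm'$ for some $m'\in M_\bK$. Since $z$ acts injectively on $U_\bK$ and $Q_\bK$, the vector $m'$ is invariant and $\iota(m')=q$. Let $n\geq0$ be minimal such that $p^nm'\in M$. If $n>0$, the reduction of $p^nm'$ is a nonzero invariant of $M_\bk$ killed by $\iota$, which is impossible. So $m'\in M^G$, and $q\in\iota(M^G)$.
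\end{proof}

\subsection{Tensoring the Whittaker module}

The next statement is an integral version of results of~\cite{k2}. We use the Kazhdan filtration as in~\cite{gg}.

\begin{lem}
\label{lem:Q}
We have $\End_{U^\op}(Q)=Z$. If $V$ is a $G$-lattice of rank $n$, then $Q\otimes_U(V\otimes U)\cong Q^{\oplus n}$ as right $U$-modules.
\end{lem}

\begin{proof}
The adjoint coaction $U\to U\otimes\scO(N)$ is $T$-equivariant and preserves the PBW filtration. Hence the coaction $c:Q\to Q\otimes\scO(N)$ respects the Kazhdan filtration, and $\gr c$ is the coaction on $\scO(\Upsilon)$. Using a PBW basis, choose a filtered $\bO$-linear map $\pi:Q\to\scO(\Sigma)$ such that $\gr\pi$ is restriction from $\Upsilon$ to $\Sigma$. Then
\[
(\pi\otimes\id)\circ c:Q\to\scO(\Sigma)\otimes\scO(N)
\]
is a morphism of $N$-modules, for the regular action on $\scO(N)$. By (K1) its associated graded is an isomorphism, so it is a filtered isomorphism. Therefore $H^1(N,Q)=0$ by~\cite[Lemma~I.4.7]{jantzen}, and $\gr(Q^N)=\scO(\Sigma)$. By (K3), the map $Z\to Q^N$ becomes bijective after inverting $p$. By Corollary~\ref{cor:saturated} for $M=U$, it is bijective. This is the first claim.

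Choose $B$-submodules $0=V^0\subset\cdots\subset V^n=V$ whose successive quotients are free of rank one, and set $Y_i=(V^i\otimes U)/\fn_\psi(V^i\otimes U)$. Since $U$ is free as a left $\cU\fn$-module, we have exact sequences
\[
0\to Y_{i-1}\to Y_i\to Q\to0
\]
of right $U$-modules and of $N$-modules. By induction, $H^1(N,Y_i)=0$ for all $i$. So $1\in Q$ lifts to an $N$-invariant vector $y\in Y_i$. This vector satisfies $yx=\psi(x)y$ for $x\in\fn$, and hence defines a $U$-linear splitting. Thus $Y_n\cong Q^{\oplus n}$.
\end{proof}

It follows that for $M\in\sfF$ the right $Z$-module $\kappa(M)$ is free of finite rank, and that evaluation is an isomorphism of $(Z,U)$-bimodules
\begin{equation}
\label{eqn:ev}
\kappa(M)\otimes_ZQ\simto Q\otimes_UM.
\end{equation}

For $\eta\in\bX$, let $S_\eta$ be the right $S$-module $S$, with $Z$ acting on the left through $\tau_\eta$.

\begin{lem}
\label{lem:graphs}
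For a $G$-lattice $V$, the $(Z,S)$-bimodule $\kappa(V\otimes U)\otimes_ZS$ has a filtration with subquotients $S_\eta$, where $\eta$ runs over the weights of $V$, with multiplicity.
\end{lem}

\begin{proof}
Consider the universal Verma module $\Delta_\eta=U\otimes_{\cU\fb^+}S$, where $\fb^+$ acts on $S$ through its quotient $\ft$, and $y\in\ft$ acts by $y+\langle\eta,y\rangle$. It is a $(U,S)$-bimodule, it is free over $\cU\fn$, and $Q\otimes_U\Delta_\eta=S_\eta$. By~\eqref{eqn:ev},
\[
\kappa(V\otimes U)\otimes_ZS\cong\kappa(V\otimes U)\otimes_ZQ\otimes_U\Delta_0\cong Q\otimes_U(V\otimes\Delta_0).
\]
By the tensor identity, a $B^+$-stable flag in $V$ gives a filtration of $V\otimes\Delta_0$ with subquotients $\Delta_\eta$. These are free over $\cU\fn$, so applying $Q\otimes_U(-)$ gives the required filtration.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kappa}}
\label{ss:proof-kappa}

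We have $\kappa(U)=Z$ by Lemma~\ref{lem:Q}. The natural maps
\begin{equation}
\label{eqn:monoidal}
\kappa(M)\otimes_Z\kappa(M')\to\kappa(M\otimes_UM'),\qquad f\otimes f'\mapsto(f\otimes\id_{M'})\circ f'
\end{equation}
are associative and unital. They are bijective, because~\eqref{eqn:ev} identifies $Q\otimes_UM\otimes_UM'$ with $\kappa(M)\otimes_Z(Q\otimes_UM')$, and $\kappa(M)$ is free of finite rank. So $\kappa$ is monoidal.

Every object of $\sfF$ has a dual, and monoidal functors preserve duals. It therefore suffices to prove that $\kappa$ is bijective on $\Hom(U,M)$ for each $M=V\otimes U$. The map in question is
\[
\iota:M^G\to C:=\{q\in\kappa(M)\mid zq=qz\text{ for all }z\in Z\}.
\]
By Corollary~\ref{cor:saturated} it is injective, with torsion-free cokernel over the domain $Z$. By (K4), it remains only to show that the rank of $C$ over $Z$ is at most the rank of $V_0$.

The algebra $Z$ acts on the left on the $\Frac(S)$-vector space $\kappa(M)\otimes_Z\Frac(S)$. On the subspace $C\otimes_Z\Frac(S)$ it acts by the character $\tau_0$. By Lemma~\ref{lem:graphs}, the composition factors of the whole space are the characters $\tau_\eta$, for $\eta$ a weight of $V$. If $\eta\neq0$ then $\tau_\eta\neq\tau_0$ on $Z$: the Casimir polynomial $|\xi+\rho|^2$ is not invariant under translation by $\eta$, since $\bO$ has characteristic $0$. This gives the required bound.\qed

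\begin{rmk}
This last step is the one that fails over $\bk$, where $\tau_\eta=\tau_0$ for all $\eta\in p\bX$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completed bimodules}
\label{sec:completed}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we recall the bimodules over $\bk$ which appear in the main theorem, lift them to $\bO$, and compute the Whittaker reductions of the lifts.

\subsection{Completed Harish-Chandra bimodules over \texorpdfstring{$\bk$}{k}}
\label{ss:HC}

Let $\ZFr\subset U_\bk$ be the central subalgebra generated by the elements $x^p-x^{[p]}$ with $x\in\fg_\bk$. These elements are primitive and act by zero on $G_\bk$-modules. So the left and right actions of $\ZFr$ agree on the bimodule $V\otimes U_\bk$, for every $V$ in the category $\Rep(G_\bk)$ of finite-dimensional $G_\bk$-modules.

Set $A=\ZFr\cap\ZHC$ and $\cI=A\cap\fg_\bk U_\bk$. By~\cite{mr}, the inclusion $A\subset\ZHC$ corresponds to the map $\ft_\bk^*/(W,\bullet)\to\ft_\bk^{*(1)}/W$ induced by the Artin--Schreier map. Hence $\ZHC$ is finite over $A$, and its maximal ideals containing $\cI$ are the images of the $\fm_\mu$ with $\mu\in\bX$. Let $A^\wedge$ be the $\cI$-adic completion of $A$, and set $U_\bk^\wedge=U_\bk\otimes_AA^\wedge$.

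Let $J\subset Z$ be the preimage of $\cI\ZHC$, and let $\hat{Z}$ be the $J$-adic completion of $Z$. It is flat over $Z$, and it is the product of the finitely many distinct rings $\hat{Z}_\mu$. We write $\epsilon_\mu\in\hat{Z}$ for the idempotent of the factor $\hat{Z}_\mu$. For any right $Z$-module $X$ we set $\hat{X}=X\otimes_Z\hat{Z}$. Then
\[
\hat{Z}/p\hat{Z}=\ZHC\otimes_AA^\wedge,\qquad\hat{U}/p\hat{U}=U_\bk^\wedge.
\]

Following~\cite[\S\S 3.5--3.7]{br}, let $\HC^\wedge$ be the category of finitely generated $G_\bk$-equivariant $U_\bk^\wedge$-bimodules such that the two actions of $\ZFr\otimes_AA^\wedge$ agree and the action of $G_\bk$ differentiates to the adjoint action. It is monoidal under $\otimes_{U_\bk^\wedge}$, and it contains $V\otimes U_\bk^\wedge=(V\otimes U_\bk)\otimes_AA^\wedge$ for $V\in\Rep(G_\bk)$. The objects $P$ with $P=\epsilon_\lambda P\epsilon_\lambda$ form a monoidal category $\HC^{\hat\lambda,\hat\lambda}$, with unit $U_\bk^\wedge\epsilon_\lambda$. The \emph{translation bimodules} are
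\[
\sfP^{\mu_s,\lambda}=\epsilon_{\mu_s}\bigl(\sfL(\nu_s)\otimes U_\bk^\wedge\bigr)\epsilon_\lambda,
\qquad
\sfP^{\lambda,\mu_s}=\epsilon_\lambda\bigl(\sfL(\nu_s)^*\otimes U_\bk^\wedge\bigr)\epsilon_{\mu_s}.
\]

\subsection{Completing the functor \texorpdfstring{$\kappa$}{kappa}}

Let $M,M'\in\sfF$ and $H=\Hom_\sfF(M,M')$. By Theorem~\ref{thm:kappa}, $H$ is a finitely generated right $Z$-module. Both $H$ and $\Hom_{\Bim(Z)}(\kappa(M),\kappa(M'))$ are cut out by finitely many right $Z$-linear equations in a finite power of $M'$, respectively $\kappa(M')$; for $H$ this follows from~\eqref{eqn:universal}. So flatness of $\hat{Z}$ and Theorem~\ref{thm:kappa} give
\begin{equation}
\label{eqn:Hom-completed}
\Hom_{(U,\hat{U})}\bigl(\hat{M},\hat{M'}\bigr)\cong\hat{H}\cong\Hom_{(Z,\hat{Z})}\bigl(\hat{\kappa(M)},\hat{\kappa(M')}\bigr),
\end{equation}
where the subscripts indicate the rings acting on the left and on the right. The next lemma shows that completing on the right also completes on the left.

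\begin{lem}
\label{lem:left}
Let $M\in\sfF$ and $E=\End_\sfF(M)$, and let $l,r:Z\to E$ be the left and right actions. Then $l$ extends uniquely to a ring homomorphism $\hat{Z}\to\hat{E}$. The extension is continuous and has central image. Modulo $p$, it agrees with the right action on $A^\wedge$.
\end{lem}

\begin{proof}
If $z\in Z$ lifts an element of $A$, then $l(z)-r(z)$ vanishes on $M/pM$, so it lies in $pE$. The ideal $J$ is generated by $p$ and lifts of elements of $\cI$. Hence $l(J)\subset r(J)E$. As $r(Z)$ is central in $E$, we get $l(J^n)\subset r(J^n)E$ for all $n$.

The ring $\hat{E}$ is the $r(J)$-adic completion of $E$, so $l$ extends by continuity. Any ring homomorphism extending $l$ sends $J^n\hat{Z}$ into $r(J^n)\hat{E}$, and is therefore continuous. This proves uniqueness. The last two claims follow from the density of $Z$ in $\hat{Z}$ and of $A$ in $A^\wedge$, since $\hat{E}$ and $\hat{E}/p\hat{E}$ are separated.
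\end{proof}

Thus $\hat{M}$ is a $\hat{U}$-bimodule and $\hat{\kappa(M)}$ is a $\hat{Z}$-bimodule. By centrality, applied to $M\oplus M'$, all morphisms in~\eqref{eqn:Hom-completed} respect these structures. By uniqueness, so does the identification
\[
\hat{M}\otimes_{\hat{U}}\hat{M'}=M\otimes_U\hat{M'}=(M\otimes_UM')\otimes_Z\hat{Z}.
\]
Hence the direct summands of the bimodules $\hat{M}$ form a full monoidal subcategory $\hat{\sfF}\subset\Bim(\hat{U})$.

By~\eqref{eqn:Hom-completed}, morphisms between the $\hat{M}$ are $G$-equivariant, so every object of $\hat{\sfF}$ carries a canonical action of $G$. By the last claim of Lemma~\ref{lem:left}, reduction modulo $p$ is a monoidal functor
\begin{equation}
\label{eqn:reduction}
\hat{\sfF}\to\HC^\wedge,\qquad P\mapsto P/pP,
\end{equation}
and it sends $V\otimes\hat{U}$ to $V_\bk\otimes U_\bk^\wedge$.

\begin{prop}
\label{prop:kappa-hat}
The formula $\hat\kappa(P)=\Hom_{\hat{U}^\op}(\hat{Q},\hat{Q}\otimes_{\hat{U}}P)$ defines a fully faithful monoidal functor $\hat\kappa:\hat{\sfF}\to\Bim(\hat{Z})$. It commutes with both actions of $\hat{Z}$, and $\hat\kappa(\hat{M})=\hat{\kappa(M)}$ for $M\in\sfF$.
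\end{prop}

\begin{proof}
We have $\hat{Q}\otimes_{\hat{U}}\hat{M}=(Q\otimes_UM)\otimes_Z\hat{Z}$, and $\hat\kappa(\hat{M})$ is the set of vectors of this module killed by $\fn_\psi$ on the right. So $\hat\kappa(\hat{M})=\hat{\kappa(M)}$ by flatness. Formula~\eqref{eqn:monoidal} defines natural maps for $\hat\kappa$. On the objects $\hat{M}$ they are obtained from~\eqref{eqn:monoidal} by applying $(-)\otimes_Z\hat{Z}$, so they are bijective. Full faithfulness on these objects is~\eqref{eqn:Hom-completed}. Both properties pass to direct summands.
\end{proof}

\subsection{Whittaker reduction of translation bimodules}

For $s\in\Saff$ we define objects of $\hat{\sfF}$ by
\[
P_s=\epsilon_{\mu_s}\bigl(\sfV(\nu_s)\otimes\hat{U}\bigr)\epsilon_\lambda,
\qquad
P'_s=\epsilon_\lambda\bigl(\sfV(\nu_s)^*\otimes\hat{U}\bigr)\epsilon_{\mu_s}.
\]
From now on we identify $\hat{Z}_\lambda$ with $R$ and $\hat{Z}_{\mu_s}$ with $R^s$ by Lemma~\ref{lem:center}.

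\begin{prop}
\label{prop:translation}
Let $s\in\Saff$.
\begin{enumerate}
\item We have $\hat\kappa(P_s)\cong R$ as an $(R^s,R)$-bimodule, and $\hat\kappa(P'_s)\cong R$ as an $(R,R^s)$-bimodule.
\item We have $P_s/pP_s\cong\sfP^{\mu_s,\lambda}$ and $P'_s/pP'_s\cong\sfP^{\lambda,\mu_s}$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $\mu=\mu_s$ and $\nu=\nu_s$. For a dominant weight $\gamma\leq\nu$, set $X=\hat\kappa(\sfV(\gamma)\otimes\hat{U})$ and $X'=\hat\kappa(\sfV(\gamma)^*\otimes\hat{U})$.

(1) The bimodule $X\epsilon_\lambda$ is obtained from $\kappa(\sfV(\gamma)\otimes U)\otimes_ZS$ by base change along $\tau_\lambda:S\to R$. By Lemma~\ref{lem:graphs} it has a filtration with one subquotient $R$ for each weight $\eta$ of $\sfV(\gamma)$, on which $Z$ acts on the left through $\tau_{\lambda+\eta}$. By continuity, $\hat{Z}$ preserves the filtration and acts on this subquotient through $\tau_{\lambda+\eta}:\hat{Z}_{\lambda+\eta}\to R$. So $\epsilon_\mu$ acts by $1$ if $\lambda+\eta\in W\bullet\mu+p\bX$, and by $0$ otherwise.

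By Lemma~\ref{lem:weights}, $\epsilon_\mu X\epsilon_\lambda=0$ if $\gamma\neq\nu$. If $\gamma=\nu$, only the extremal weight $\eta=\mu-\lambda$ contributes, and it has multiplicity one. In that case $\epsilon_\mu X\epsilon_\lambda\cong R$, with $\hat{Z}_\mu$ acting on the left through $\tau_\mu$. This computes $\hat\kappa(P_s)$.

Since $\hat\kappa$ is monoidal, $X'$ is the dual bimodule $\Hom_{\hat{Z}^\op}(X,\hat{Z})$. Therefore
\[
\epsilon_\lambda X'\epsilon_\mu\cong\Hom_{R^\op}(\epsilon_\mu X\epsilon_\lambda,R).
\]
This is zero if $\gamma\neq\nu$, and it is the $(R,R^s)$-bimodule $R$ if $\gamma=\nu$.

(2) Let $\gamma<\nu$. As $\hat\kappa$ is faithful, the vanishing just proved gives $\epsilon_\mu(\sfV(\gamma)\otimes\hat{U})\epsilon_\lambda=0$. So the exact functor $V\mapsto\epsilon_\mu(V\otimes U_\bk^\wedge)\epsilon_\lambda$ on $\Rep(G_\bk)$ kills $\sfV(\gamma)_\bk$, and hence $\sfL(\gamma)$. It therefore sends the surjection $\sfV(\nu)_\bk\to\sfL(\nu)$ to an isomorphism. In the same way, $V\mapsto\epsilon_\lambda(V\otimes U_\bk^\wedge)\epsilon_\mu$ kills $\sfL(\gamma)^*$ for $\gamma<\nu$, and sends $\sfL(\nu)^*\to\sfV(\nu)_\bk^*$ to an isomorphism.
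\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the Hecke action}
\label{sec:action}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Main result}

We can now prove~\cite[Theorem~6.3]{br}. Recall that $p>h$, and that $\lambda$ and the $\mu_s$ are any weights as in~\S\ref{ss:notation}.

\begin{thm}
\label{thm:main}
There is a $\bk$-linear monoidal functor $\Psi^\lambda:\DBS\to\HC^{\hat\lambda,\hat\lambda}$ with
\[
\Psi^\lambda(B_s)\cong\sfP^{\lambda,\mu_s}\otimes_{U_\bk^\wedge}\sfP^{\mu_s,\lambda}\qquad\text{for all }s\in\Saff.
\]
\end{thm}

\begin{proof}
Let $\hat{\sfF}_\lambda$ be the monoidal category of objects $P\in\hat{\sfF}$ with $P=\epsilon_\lambda P\epsilon_\lambda$. By Proposition~\ref{prop:kappa-hat}, $\hat\kappa$ restricts to a fully faithful monoidal functor $\hat{\sfF}_\lambda\to\Bim(R)$. By Proposition~\ref{prop:translation}(1),
\[
\hat\kappa(P'_s\otimes_{\hat{U}}P_s)\cong R\otimes_{R^s}R.
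\]
So the functor $\Phi$ of Proposition~\ref{prop:Phi} takes values in the essential image of $\hat{\sfF}_\lambda$. It therefore lifts to an $\bO$-linear monoidal functor $\DO\to\hat{\sfF}_\lambda$, which sends $B_s$ to $P'_s\otimes_{\hat{U}}P_s$ and $\delta$ to $-p$.

Composing with~\eqref{eqn:reduction} gives a monoidal functor $\DO\to\HC^{\hat\lambda,\hat\lambda}$ which kills $p$ and $\delta$. By~\eqref{eqn:quotient} it factors through $\DBS$. The image of $B_s$ is given by Proposition~\ref{prop:translation}(2).
\end{proof}

\subsection{Action on representations}

For $\mu\in\bX$, let $\Rep_\mu(G_\bk)$ be the category of modules whose composition factors have highest weights in $\Waff\bullet\mu$. By the linkage principle it is a direct summand of $\Rep(G_\bk)$. The translation functors $T_\lambda^{\mu_s}$ and $T_{\mu_s}^\lambda$ between $\Rep_\lambda(G_\bk)$ and $\Rep_{\mu_s}(G_\bk)$ are given by tensoring with $\sfL(\nu_s)$, respectively $\sfL(\nu_s)^*$, and projecting; see~\cite[Chap.~II.7]{jantzen}. The wall-crossing functor is $\Theta_s=T_{\mu_s}^\lambda T_\lambda^{\mu_s}$. Theorem~\ref{thm:intro} is the case $\lambda=0$ of the following corollary, which we deduce as in~\cite[\S 6]{br}.

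\begin{cor}
The category $\DBS$ acts $\bk$-linearly on the right on $\Rep_\lambda(G_\bk)$, with $B_s$ acting by a functor isomorphic to $\Theta_s$.
\end{cor}

\begin{proof}
The ideal $\cI$ kills every $V\in\Rep(G_\bk)$, so $V$ is a $U_\bk^\wedge$-module. An object $P\in\HC^\wedge$ is finitely generated as a right module, because $U_\bk$ is finite over $\ZFr$. Hence $P\otimes_{U_\bk^\wedge}V$ is a finite-dimensional $G_\bk$-module for the diagonal action, and the differential of this action is the left action of $\fg_\bk$. This defines a left action of $\HC^\wedge$ on $\Rep(G_\bk)$.

The idempotent $\epsilon_\mu$ projects onto the sum of the categories $\Rep_{\mu'}(G_\bk)$ with $\mu'\in W\bullet\mu+p\bX$. If $V\in\Rep_\lambda(G_\bk)$, all weights of $\sfL(\nu_s)\otimes V$ lie in $\mu_s+\Z\fR$. So~\eqref{eqn:torsion} gives
\[
\sfP^{\mu_s,\lambda}\otimes_{U_\bk^\wedge}V=\epsilon_{\mu_s}(\sfL(\nu_s)\otimes V)=T_\lambda^{\mu_s}V.
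\]
Likewise $\sfP^{\lambda,\mu_s}$ acts on $\Rep_{\mu_s}(G_\bk)$ by $T_{\mu_s}^\lambda$. Thus $\Psi^\lambda$ gives a left action of $\DBS$ on $\Rep_\lambda(G_\bk)$ in which $B_s$ acts by $\Theta_s$. Reflection of diagrams in a vertical line fixes each $B_s$ and reverses the monoidal product~\cite[\S 4.2]{rw}, so it turns this into a right action.
\end{proof}

\subsection{Images of the one-color generators}

The images of polynomials and dots under the functor of Bezrukavnikov and Riche are described in~\cite[\S 6.6]{br}. We have not compared our functor with theirs. For ours one can also describe the trivalent vertices, as follows.

The two bimodules of Proposition~\ref{prop:translation}(1) are biadjoint. The counit and unit of the first adjunction are multiplication $R\otimes_{R^s}R\to R$ and the inclusion $R^s\to R$. Those of the second are
\[
R\to R^s,\quad f\mapsto\frac{f-s(f)}{\alpha_s},
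\qquad\text{and}\qquad
R\to R\otimes_{R^s}R,\quad1\mapsto\frac{\alpha_s\otimes1+1\otimes\alpha_s}{2}.
\]
By Proposition~\ref{prop:kappa-hat} these four maps lift to a biadjunction between $P_s$ and $P'_s$, which reduces to a biadjunction between $\sfP^{\mu_s,\lambda}$ and $\sfP^{\lambda,\mu_s}$. The functor of Theorem~\ref{thm:ew} is defined on the one-color generators by the same four maps. Hence $\Psi^\lambda$ sends the two dots and the two trivalent vertices of color $s$ to the morphisms induced by the units and counits of this biadjunction.

\end{document}
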